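\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}

\title{A Short Proof of Deterministic Approximate Counting\\ Beyond Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin and Zhang recently gave deterministic approximation schemes with running time $(n/\epsilon)^{O_\delta(1)}$, whatever the maximum degree $\Delta$, for the hardcore and zero-field Ising models in their uniqueness regimes with slack $\delta$, and for proper colorings with $q\ge(2+\delta)\Delta$.
We give a short, self-contained proof of their theorem that treats the three models together.

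The algorithm is Barvinok's interpolation with estimated Taylor coefficients.
Each coefficient is a short sum of expectations of pairwise products along a tree-indexed Markov chain, and we derandomize such an expectation by removing one leaf at a time.
A single induction gives the zero-free region for all three models.
\end{abstract}

\maketitle

\section{Introduction}

On graphs of constant maximum degree $\Delta$, many partition functions can be approximated in polynomial time without randomness.
Correlation decay~\cite{Wei06,LLY13} and zero-free interpolation~\cite{Bar16,PR17,LSS19} give deterministic fully polynomial-time approximation schemes (FPTASes) in wide parameter ranges.
Both methods list the connected structures of logarithmic size around each vertex, which puts a factor $\log\Delta$ in the exponent of the running time.
Markov chain algorithms do not pay this price~\cite{Jer95,CFYZ22}.

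Yin and Zhang~\cite{YZ26} removed this factor for three standard models.
They build a high-temperature FPTAS from a dynamic program over compressed power series, and extrapolate from its values by repeated polynomial interpolation.
The extrapolation rests on four published zero-free theorems and a separate argument for the Potts model.
One may ask for a more direct route:
\begin{quote}
\emph{Can the coefficients in Barvinok's method be estimated without listing the structures they count?}
\end{quote}
They can, and this leads to a simpler proof of the main theorem of~\cite{YZ26}.

\begin{theorem}[Yin and Zhang]\label{thm:main}
Let $\delta\in(0,1)$ be fixed. Given a simple graph $G$ with $n$ vertices and maximum degree $\Delta\ge3$, and given $\epsilon\in(0,1)$, each of the following can be computed deterministically within relative error $\epsilon$ in time $(n/\epsilon)^{O_\delta(1)}$:
\begin{enumerate}
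\item the hardcore partition function, for $0\le\lambda\le(1-\delta)\lambda_c(\Delta)$, where $\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}$;
\item the zero-field Ising partition function, in which each monochromatic edge contributes a factor $\beta$, for $\frac{\Delta-2+\delta}{\Delta-\delta}\le\beta\le\frac{\Delta-\delta}{\Delta-2+\delta}$;
\item the number of proper $q$-colorings, for $q\ge(2+\delta)\Delta$.
\end{enumerate}
\end{theorem}

Apart from elementary probability and complex analysis, the only result we quote is the exponential formula for connected graphs.
We do not treat the second result of~\cite{YZ26}, a quasipolynomial-time algorithm for matchings.

\begin{remark*}[Computation model]
As in~\cite{YZ26}, time is the number of real arithmetic operations and comparisons.
If the numerical inputs are rationals of $b$ bits, the bit complexity is $(n/\epsilon)^{O_\delta(1)}\poly(b)$; see the end of Section~\ref{sec:extrapolation}.
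\end{remark*}

\subsection{Technical Overview}

Keep each vertex independently with probability $t$, and let $Z(t)$ be the expected normalized partition function of what remains.
This is a polynomial with $Z(0)=1$, and we want $Z(1)$.
We use the same interpolation for all three models.

Section~\ref{sec:coefficients} estimates the first $O(\log(n/\epsilon))$ Taylor coefficients of $\log Z(t)$.
The Mayer expansion writes them in terms of expectations $\E\prod_{i,j}f_{ij}(X_i,X_j)$, where $|f_{ij}|\le1$ and the $X_i$ form a Markov chain indexed by a tree.
Lemma~\ref{lem:pairwise} approximates any such expectation in deterministic polynomial time.
All its factors stay in $[-1,1]$ and its errors simply add, so no high-temperature assumption or contraction estimate is needed here.

Section~\ref{sec:extrapolation} recovers $\log Z(1)$ as one linear combination of these coefficients.
For this, $Z(t)$ must have no zeros within a distance of $[0,1]$ that depends only on $\delta$.
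Appendix~\ref{app:zero-free} deduces this from a bound on the total influence of one boundary edge.
That bound is a real-variable calculation, and it is the only place where the exact thresholds matter.

\subsection{Related Work}

The closest work is~\cite{YZ26}, and we take several ideas from it.
The polynomial $Z(t)$, described by a vacancy spin, appears there in the high-temperature analysis.
The idea of sparsifying an average of product functions greedily in $L^2$, with inner products computed along a Markov chain, is also theirs; the greedy step is a form of Maurey's lemma~\cite{Pis81,Jon92}.
Our Cauchy estimate in Appendix~\ref{app:zero-free}, the one-step influence bound for colorings, and the treatment of very large $q$ follow their argument for colorings.
What we add is the reduction to Lemma~\ref{lem:pairwise}, its proof by substitution at a leaf, and a degree-independent zero-free region for $Z(t)$ along all of $[0,1]$.
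These replace the high-temperature FPTAS, the repeated interpolation, and the appeal to~\cite{PR19,BBP25,LSS19Ising,PRS24}.

The extrapolation lemma is a version of Barvinok's~\cite[Section~2.2]{Bar16}.
Jenssen, Michelen and Ravichandran~\cite{JMR22} combined his method with approximate cluster coefficients to obtain quasipolynomial algorithms for Gibbs point processes.
Randomized estimation of cluster expansions is studied in~\cite{SA26}.
Lemma~\ref{lem:mayer} is Penrose's tree identity~\cite{Pen67} for the breadth-first decomposition used by Spencer~\cite{Spe97}.

For fixed $\Delta$, passing from real contraction to zero-freeness is a familiar method~\cite{PR19,LSS19,SS21,BBR26}.
Shao and Shi~\cite{SS26} do so from coupling independence, and like us they induct on the effect of changing one boundary spin.
We place boundary conditions on edges as in~\cite{GMP05}, and sum influences over a computation tree as in~\cite{ALO20,CLV20}.
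The square-root weight in our hardcore calculation comes from the potential of Li, Lu and Yin~\cite{LLY13}.

\section{Estimating the Taylor Coefficients}\label{sec:coefficients}

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$.
A spin system consists of a set $Q$ of $q$ spins, a probability vector $\pi$ on $Q$, and a symmetric matrix $A\in[0,1]^{Q\times Q}$.
Define
\[
 Z_G=\E_{\sigma\sim\pi^{V}}\prod_{uv\in E}A(\sigma_u,\sigma_v),
 \qquad
 Z(t)=\sum_{U\subseteq V}t^{|U|}(1-t)^{n-|U|}Z_{G[U]}.
\]
Then $Z(0)=1$, $Z(1)=Z_G$ and $\deg Z\le n$.
Write $\log Z(t)=\sum_{j\ge1}a_jt^j$ near zero.

\begin{theorem}\label{thm:coefficients}
Suppose that $C\ge2$ and
\begin{equation}\label{eq:weak}
 \sum_{c\in Q}\pi(c)\bigl(1-A(a,c)\bigr)\le\frac C\Delta\qquad\text{for all }a\in Q.
\end{equation}
Given $m\ge1$ and $\eta\in(0,1)$, we can compute $a_1,\ldots,a_m$ deterministically, each within additive error $\eta$, in time $C^{O(m)}\poly(n,q,1/\eta)$.
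\end{theorem}

\subsection{Outline}

Consider the hardcore model.
A Mayer coefficient of order $k$ is a sum over at most $4^k$ trees.
Each term counts the maps from the tree to $V$ that send tree edges to equal or adjacent vertices, and certain other pairs to distinct nonadjacent vertices.
There can be $n\Delta^{k-1}$ such maps, but each carries a weight $O(1/\Delta)^k$.
Up to a factor $n2^{O(k)}$, the term is therefore the probability that a branching random walk passes a list of pairwise tests.
For $k=O(\log(n/\epsilon))$, polynomially many samples would estimate it well enough.

To avoid sampling, we give each node of the tree a random tag of logarithmic length.
We then replace a leaf by a well-chosen function of its parent's state and tag.
What remains is a problem of the same kind, with the same state space and one node fewer.

\subsection{Algorithm and analysis}

Let $\Omega$ be a finite set, let $P$ be a stochastic matrix on $\Omega$, and let $p\colon\{2,\ldots,k\}\to[k]$ satisfy $p(j)<j$.
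A \emph{Markov chain indexed by $p$} is a sequence $X_1,\ldots,X_k$ in which $X_1$ has a given law and, conditionally on $X_1,\ldots,X_{j-1}$, the variable $X_j$ has law $P(X_{p(j)},\cdot)$.

\begin{lemma}\label{lem:pairwise}
Given such a chain, functions $f_{ij}\colon\Omega^2\to[-1,1]$ for $i,j\in[k]$, and $\eta\in(0,1)$, we can compute $\E\prod_{i,j}f_{ij}(X_i,X_j)$ deterministically within additive error $\eta$ in time $\poly(k,|\Omega|,1/\eta)$.
\end{lemma}

\begin{proof}
Let $M=\lceil k^2/\eta^2\rceil$.
Take tags $\omega_1,\ldots,\omega_k$ uniform in $[M]$, independent of each other and of the chain, and put $Y_j=(X_j,\omega_j)$.
We allow the factors to depend on the tags, so the integrand is $F=\prod_{i,j}f_{ij}(Y_i,Y_j)$ with $|f_{ij}|\le1$.
For $k\ge2$ and $\ell=p(k)$, we will compute a map $h\colon\Omega\times[M]\to\Omega\times[M]$ such that
\begin{equation}\label{eq:leaf}
 \bigl|\E F(Y_1,\ldots,Y_{k-1},h(Y_\ell))-\E F(Y_1,\ldots,Y_k)\bigr|\le M^{-1/2}.
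\end{equation}
The substitution turns every factor involving $Y_k$ into one involving $Y_\ell$.
After multiplying together factors on the same pair, we have an integrand of the same form in $Y_1,\ldots,Y_{k-1}$.
We repeat with the same $M$ until only $Y_1$ is left, and then sum directly.
The total error is at most $k/\sqrt M\le\eta$.

To construct $h$, fix $x$ with $\Pr(X_\ell=x)>0$ and condition on $X_\ell=x$.
Then $\omega_\ell$, $Y_k$ and $W=(Y_i)_{i\ne\ell,k}$ are independent, and the law $\nu$ of $Y_k$ is the product of $P(x,\cdot)$ and the uniform law on $[M]$.
Write
\[
 F=g(W)\,\psi_{\omega_\ell,Y_k}(W),
\]
where $g$ is the product of the factors involving neither $\ell$ nor $k$, and $\psi_{\alpha,y}$ is the product of the others at $Y_\ell=(x,\alpha)$ and $Y_k=y$.
Regard the $\psi_{\alpha,y}$ as vectors of norm at most one in $L^2$ of the conditional law of $W$.

Each $\psi_{\alpha,y}$ is a constant times a product of functions of a single $Y_i$, and so is the product of any two of them.
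Their inner products can therefore be computed exactly in polynomial time: insert the factor $\mathbf 1_{\{X_\ell=x\}}/\Pr(X_\ell=x)$ and sum out the nodes of the tree from the leaves to the root.

Put $\bar\psi_\alpha=\E_{y\sim\nu}\psi_{\alpha,y}$ and $D_0=0$.
For $\alpha=1,\ldots,M$ in turn, use these inner products to choose $y=h(x,\alpha)$ minimizing the norm of
\[
 D_\alpha=D_{\alpha-1}+\psi_{\alpha,y}-\bar\psi_\alpha .
\]
For a random $y\sim\nu$ the increment has mean zero and mean squared norm at most one.
The minimizer thus satisfies $\|D_\alpha\|^2\le\|D_{\alpha-1}\|^2+1$, and so $\|D_M\|\le\sqrt M$.
Conditionally on $X_\ell=x$, the difference in~\eqref{eq:leaf} equals $\langle g,D_M\rangle/M$.
Since $|g|\le1$, its absolute value is at most $M^{-1/2}$.
Averaging over $x$ proves~\eqref{eq:leaf}; at states $x$ of probability zero, $h$ is arbitrary.
\end{proof}

Next we bring the coefficients into this form.
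Let $\Omega=V\times Q$ and $w(v,c)=\pi(c)$.
Let $K((u,a),(v,c))$ be $0$ if $u=v$, be $A(a,c)$ if $uv\in E$, and be $1$ otherwise.
Set
\begin{equation}\label{eq:gas}
 \Xi(z)=\sum_{U\subseteq V}z^{|U|}Z_{G[U]}
 =\sum_{k\ge0}\frac{z^k}{k!}\sum_{x\in\Omega^k}\prod_iw(x_i)\prod_{i<j}K(x_i,x_j),
\end{equation}
and write $\log\Xi(z)=\sum_{k\ge1}b_kz^k$.
Since $Z(t)=(1-t)^n\,\Xi\bigl(t/(1-t)\bigr)$, we have
\begin{equation}\label{eq:a-from-b}
 a_j=-\frac nj+\sum_{k=1}^j\binom{j-1}{k-1}b_k .
\end{equation}
Let $\mathcal T_k$ be the set of \emph{nondecreasing} maps $p\colon\{2,\ldots,k\}\to[k]$ with $p(j)<j$.
It has at most $4^k$ elements.

\begin{lemma}\label{lem:mayer}
For every $k\ge1$,
\[
 b_k=\frac1k\sum_{p\in\mathcal T_k}\frac{T_p}{\prod_i|p^{-1}(i)|!},
 \qquad
 T_p=\sum_{x\in\Omega^k}\prod_{i=1}^kw(x_i)\prod_{j=2}^k\Bigl[\bigl(K(x_{p(j)},x_j)-1\bigr)\prod_{p(j)<i<j}K(x_i,x_j)\Bigr].
\]
\end{lemma}

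\begin{proof}
Give a graph $H$ on $[k]$ the weight $\sum_{x\in\Omega^k}\prod_iw(x_i)\prod_{ij\in E(H)}(K(x_i,x_j)-1)$.
Expanding $K=1+(K-1)$ in~\eqref{eq:gas} shows that $\Xi$ is the exponential generating function of all graphs with this weight.
The weight is invariant under relabeling and multiplicative over components.
For such weights the exponential formula~\cite[Section~5.1]{Sta99} says that the logarithm generates the connected graphs.
Thus $k!\,b_k$ is the total weight of the connected graphs on $[k]$.

Run breadth-first search on a connected $H$ from vertex $1$, queueing the new neighbors of each vertex in increasing order.
Let $\gamma(j)$ be the $j$th vertex discovered, and rename it $j$.
In the renamed graph $H'$, the search parent $p(j)$ is the smallest neighbor of $j$.
We obtain a triple $(p,H',\gamma)$ in which
\begin{itemize}
\item $p\in\mathcal T_k$;
\item $H'$ consists of the edges $p(j)j$ and some of the pairs $ij$ with $p(j)<i<j$;
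\item $\gamma$ is a permutation that fixes $1$ and is increasing on each set $p^{-1}(i)$.
\end{itemize}
Conversely, take any such triple and search the graph $H=\gamma(H')$.
By induction on $i$, the $i$th vertex scanned is $\gamma(i)$, and it discovers exactly the $\gamma(j)$ with $p(j)=i$, in increasing order of $j$.
So the correspondence is a bijection.
For fixed $p$ there are $(k-1)!/\prod_i|p^{-1}(i)|!$ choices of $\gamma$.
The weights of the possible $H'$ sum to $T_p$, because each optional pair contributes $1+(K-1)=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
For $x\in\Omega$ put $r(x)=\sum_yw(y)(1-K(x,y))$.
The vertex of $x$ contributes $1$ to this sum, and by~\eqref{eq:weak} its neighbors contribute at most $C$ in total.
Hence $1\le r(x)\le2C$.
For $p\in\mathcal T_k$, take the chain indexed by $p$ with $X_1\sim w/n$ and $P(x,y)=w(y)(1-K(x,y))/r(x)$.
Then
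\[
 T_p=n(-2C)^{k-1}\;\E\prod_{j=2}^k\Bigl[\frac{r(X_{p(j)})}{2C}\prod_{p(j)<i<j}K(X_i,X_j)\Bigr].
\]
All factors in the expectation lie in $[0,1]$.
Apply Lemma~\ref{lem:pairwise} with error $\eta/(n(16C)^m)$ for every $k\le m$ and $p\in\mathcal T_k$.
Lemma~\ref{lem:mayer} gives each $b_k$ within $2^{-m}\eta$, and~\eqref{eq:a-from-b} gives each $a_j$ within $\eta$.
\end{proof}

\section{Analytic Extrapolation}\label{sec:extrapolation}

Let $\mathcal D_\rho=\{t\in\mathbb C:\dist(t,[0,1])<\rho\}$.
The following form of Barvinok's interpolation has bounded weights, so it tolerates errors in the coefficients.

\begin{lemma}\label{lem:extrapolation}
Fix $\rho\in(0,1)$.
Let $Z$ be a real polynomial of degree at most $n$, where $n\ge2$, with $Z(0)=1$ and no zeros in $\mathcal D_\rho$.
Write $\log Z(t)=\sum_{j\ge1}a_jt^j$ near zero.
For $\epsilon\in(0,1)$ there are $m=O_\rho(\log(n/\epsilon))$ and weights $\theta_1,\ldots,\theta_m\in[0,1]$, independent of $Z$ and computable in time $\poly(m)$, such that
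\[
 \Bigl|\log Z(1)-\sum_{j=1}^m\theta_ja_j\Bigr|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $f$ be the holomorphic logarithm of $Z$ on $\mathcal D_\rho$ with $f(0)=0$.
Writing $Z'/Z$ as a sum over the zeros gives $|f'|\le2n/\rho$ on the convex set $\mathcal D_{\rho/2}$, and hence $|f|\le4n/\rho$ there.
Fix an integer $L\ge e^{4/\rho}$ and put
\[
 \varphi(x)=-\frac{\log\bigl(1-(1-1/L)x\bigr)}{\log L},\qquad R=\frac{2L-1}{2L-2}>1 .
\]
The Taylor coefficients of $\varphi$ are nonnegative, $\varphi(0)=0$ and $\varphi(1)=1$.
For $|x|\le R$, the number $1-(1-1/L)x$ has positive real part and modulus between $1/(2L)$ and $2$.
So $\varphi(x)$ is within $\sqrt{(\log2)^2+\pi^2/4}\,/\log L<\rho/2$ of $[0,1]$.

By Cauchy's estimate, the degree-$m$ Taylor polynomial of $f\circ\varphi$, evaluated at $1$, differs from $f(1)$ by at most $(4n/\rho)R^{-m}/(R-1)$.
This is at most $\epsilon$ for some $m=O_\rho(\log(n/\epsilon))$.
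That value of the Taylor polynomial is $\sum_{j\le m}\theta_ja_j$, where $\theta_j=\sum_{i\le m}[x^i]\varphi(x)^j\in[0,1]$.
\end{proof}

We now normalize the three models.
Throughout, $C=\lceil100/\delta\rceil$.
Besides~\eqref{eq:weak}, we need
\begin{equation}\label{eq:room}
 \sum_{c\in Q}\pi(c)\prod_{i=1}^\Delta A(c_i,c)\ge\frac1C\qquad\text{for all }c_1,\ldots,c_\Delta\in Q .
\end{equation}
\begin{itemize}
\item \emph{Hardcore.} Take $Q=\{0,1\}$, $\pi(1)=\lambda/(1+\lambda)$ and $A(a,c)=1-ac$.
The partition function is $(1+\lambda)^nZ_G$.
Since $(\Delta-1)\lambda_c(\Delta)=(1+\frac1{\Delta-2})^\Delta\le8$, we have $\lambda\le8/(\Delta-1)\le4$.
The sum in~\eqref{eq:weak} is at most $\lambda\le12/\Delta$, and the sum in~\eqref{eq:room} is at least $\pi(0)\ge1/5$.
\item \emph{Ising.} Take $\pi$ uniform on two spins, and divide the edge weights $\beta$ and $1$ by $\max\{1,\beta\}$.
The partition function is $2^n\max\{1,\beta\}^{|E|}Z_G$.
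Every entry of $A$ is at least $1-2/\Delta$, so the two sums are at most $2/\Delta$ and at least $(1-2/\Delta)^\Delta\ge1/27$, respectively.
\item \emph{Colorings.} Take $\pi$ uniform on $q$ colors and $A(a,c)=\mathbf 1_{\{a\ne c\}}$.
The number of proper colorings is $q^nZ_G$.
The two sums are $1/q$ and at least $1-\Delta/q\ge1/2$, respectively.
\end{itemize}
Thus~\eqref{eq:weak} and~\eqref{eq:room} hold in every case.

\begin{lemma}\label{lem:zero-free}
For each model of Theorem~\ref{thm:main}, the polynomial $Z(t)$ has no zeros in $\mathcal D_\rho$, where $\rho=(768\,C^5)^{-2}$.
\end{lemma}

We prove this in Appendix~\ref{app:zero-free}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For colorings with $q\ge n^2/\epsilon$, a uniformly random assignment is improper with probability at most $|E|/q\le\epsilon/2$, and we output $q^n$.
In all other cases $q<n^2/\epsilon$.

By Lemma~\ref{lem:zero-free}, we may apply Lemma~\ref{lem:extrapolation} with error $\epsilon/8$ and $m=O_\delta(\log(n/\epsilon))$.
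Theorem~\ref{thm:coefficients} gives $a_1,\ldots,a_m$ within $\epsilon/(8m)$ each, in time $(n/\epsilon)^{O_\delta(1)}$.
Since $0\le\theta_j\le1$, we obtain $\log Z_G$ within $\epsilon/4$.
We exponentiate with relative error $\epsilon/4$ and multiply by the normalizing factor of the model.
\end{proof}

\begin{remark*}[Bit implementation]
For rational inputs, Theorem~\ref{thm:coefficients} needs no rounding.
The data passed to Lemma~\ref{lem:pairwise} have a common denominator of polynomial bit length.
Every table entry created there is a product of at most $k^2$ original entries, so all inner products and norms can be handled exactly with polynomially many bits.
The only irrational quantities are $\log L$ and the final exponential.
The formula for $T_p$ gives $|a_j|\le nC^{O(j)}$, so $O_\delta(\log(n/\epsilon))$ significant bits suffice for both.
\end{remark*}

\begin{thebibliography}{GMP05}

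\bibitem[ALO20]{ALO20} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.

\bibitem[Bar16]{Bar16} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem[BBP25]{BBP25} F.~Bencs, P.~Buys and H.~Peters. The limit of the zero locus of the independence polynomial for bounded degree graphs. \emph{Michigan Math. J.}, 2025.

\bibitem[BBR26]{BBR26} F.~Bencs, K.~Berrekkal and G.~Regts. Deterministic approximate counting of colorings with fewer than $2\Delta$ colors via absence of zeros. 2026.

\bibitem[CFYZ22]{CFYZ22} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang. Optimal mixing for two-state anti-ferromagnetic spin systems. \emph{FOCS}, 2022.

\bibitem[CLV20]{CLV20} Z.~Chen, K.~Liu and E.~Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. \emph{FOCS}, 2020.

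\bibitem[GMP05]{GMP05} L.~A. Goldberg, R.~Martin and M.~Paterson. Strong spatial mixing with fewer colors for lattice graphs. \emph{SIAM J. Comput.} 35, 2005.

\bibitem[Jer95]{Jer95} M.~Jerrum. A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. \emph{Random Structures Algorithms} 7, 1995.

\bibitem[JMR22]{JMR22} M.~Jenssen, M.~Michelen and M.~Ravichandran. Quasipolynomial-time algorithms for Gibbs point processes. arXiv:2209.10453, 2022.

\bibitem[Jon92]{Jon92} L.~K. Jones. A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. \emph{Ann. Statist.} 20, 1992.

\bibitem[LLY13]{LLY13} L.~Li, P.~Lu and Y.~Yin. Correlation decay up to uniqueness in spin systems. \emph{SODA}, 2013.

\bibitem[LSS19a]{LSS19} J.~Liu, A.~Sinclair and P.~Srivastava. Correlation decay and partition function zeros: algorithms and phase transitions. arXiv:1906.01228, 2019.

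\bibitem[LSS19b]{LSS19Ising} J.~Liu, A.~Sinclair and P.~Srivastava. Fisher zeros and correlation decay in the Ising model. \emph{J. Math. Phys.} 60, 2019.

\bibitem[Pen67]{Pen67} O.~Penrose. Convergence of fugacity expansions for classical systems. In \emph{Statistical Mechanics: Foundations and Applications}. Benjamin, 1967.

\bibitem[Pis81]{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

\bibitem[PR17]{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.

\bibitem[PR19]{PR19} H.~Peters and G.~Regts. On a conjecture of Sokal concerning roots of the independence polynomial. \emph{Michigan Math. J.} 68, 2019.

\bibitem[PRS24]{PRS24} V.~Patel, G.~Regts and A.~Stam. A near-optimal zero-free disk for the Ising model. \emph{Combinatorial Theory} 4, 2024.

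\bibitem[SA26]{SA26} J.~S\'anchez-Segovia and \'A.~M. Alhambra. Efficient quantum Monte Carlo through cluster expansions. arXiv:2610.03893, 2026.

\bibitem[Spe97]{Spe97} J.~Spencer. Enumerating graphs and Brownian motion. \emph{Comm. Pure Appl. Math.} 50, 1997.

\bibitem[SS21]{SS21} S.~Shao and Y.~Sun. Contraction: a unified perspective of correlation decay and zero-freeness of 2-spin systems. \emph{J. Stat. Phys.} 185, 2021.

\bibitem[SS26]{SS26} S.~Shao and K.~Shi. Coupling independence implies zero-freeness. arXiv:2610.12456, 2026.

\bibitem[Sta99]{Sta99} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.

\bibitem[YZ26]{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.

\end{thebibliography}

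\appendix
\section{Zero-freeness from bounded influence}\label{app:zero-free}

Fix $t_0\in[0,1]$ and put $d=\Delta-1$.
Add a vacancy spin $\star$, and set
\[
 \Sigma=Q\cup\{\star\},\qquad \pi_t(\star)=1-t,\qquad \pi_t(c)=t\pi(c)\ \ (c\in Q),\qquad A(\star,\cdot)=A(\cdot,\star)=1 .
\]

\smallskip
\noindent\emph{Boundary conditions.}
For $U\subseteq V$, let $\partial U$ be the set of edges with exactly one endpoint in $U$.
For $\tau\colon\partial U\to\Sigma$, define
\[
 Z_U^\tau(t)=\sum_{\sigma\in\Sigma^U}\prod_{v\in U}\pi_t(\sigma_v)\prod_{uv\in E(G[U])}A(\sigma_u,\sigma_v)\prod_{uv\in\partial U,\ v\in U}A(\tau_{uv},\sigma_v).
\]
For $U=V$ this is $Z(t)$.
Given $v\in U$ and $c\in\Sigma$, let $\tau^c$ be the boundary condition for $U-v$ that equals $c$ on the edges at $v$ and agrees with $\tau$ elsewhere.
With $A_\tau(c)=\prod_{e\in\partial U,\,e\ni v}A(\tau_e,c)$, we have
\begin{equation}\label{eq:recursion}
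 Z_U^\tau(t)=\sum_{c\in\Sigma}\pi_t(c)\,A_\tau(c)\,Z_{U-v}^{\tau^c}(t).
\end{equation}
Summing over $\sigma_v$ first and using~\eqref{eq:room} gives $Z_U^\tau(t_0)\ge Z_{U-v}^{\tau^\star}(t_0)/C$.
By induction, all these partition functions are positive at $t_0$.
Put
\begin{equation}\label{eq:marginal}
 k_c=A_\tau(c)\,\frac{Z_{U-v}^{\tau^c}(t_0)}{Z_{U-v}^{\tau^\star}(t_0)},\qquad
 S_0=\sum_{c\in\Sigma}\pi_{t_0}(c)k_c,\qquad
 \mu(c)=\frac{\pi_{t_0}(c)k_c}{S_0}.
\end{equation}
Then $0\le k_c\le1$ because $0\le A\le1$, and $S_0\ge1/C$.
The vector $\mu$ is the marginal distribution of the spin at $v$.

\smallskip
\noindent\emph{Total influence.}
A \emph{switch} is a triple $s=(U,\tau,\tau')$ in which $\tau$ and $\tau'$ differ on exactly one edge $e$.
For a switch, $v$ always denotes the endpoint of $e$ in $U$, and we write $a=\tau_e$ and $a'=\tau'_e$.
Primes mark the quantities in~\eqref{eq:marginal} formed from $\tau'$.
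The \emph{influence} $I(s)$ is the total variation distance between $\mu$ and $\mu'$.

Note that $\tau^c=(\tau')^c$ for every $c$.
For $c\ne c'$, changing $\tau^c$ into $\tau^{c'}$ one edge at a time, in a fixed order, gives a sequence of switches $s_1,s_2,\ldots$ on $U-v$.
We call it a \emph{chain below $s$}.
It has length at most $d$, since the edge $e$ leaves $U$.
Define the \emph{total influence} recursively by
\[
 N(s)=1+I(s)\max_{\text{chains below }s}\ \sum_\ell N(s_\ell),
\]
where an empty sum is zero.

\begin{lemma}\label{lem:influence}
In each model of Theorem~\ref{thm:main}, every switch satisfies $N(s)\le C$.
\end{lemma}

\begin{proof}
For colorings and the Ising model we show that $dI(s)\le1-\delta/2$.
Induction on $|U|$ then gives $N(s)\le2/\delta$.

\smallskip
\emph{Colorings.}
Here $S_0\ge1-\Delta/q$, so by~\eqref{eq:marginal} every color has marginal probability at most $1/(q-\Delta)$.
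By symmetry assume $S_0\le S_0'$.
We have $k_c\ge k_c'$, and hence $\mu(c)\ge\mu'(c)$, unless $c$ is a color equal to $a$.
Therefore $I(s)\le1/(q-\Delta)$, and $dI(s)\le1/(1+\delta)\le1-\delta/2$.

\smallskip
\emph{Ising.}
Let $B=\max\{\beta,1/\beta\}$.
All entries of $A$ lie in $[1/B,1]$, so $k_c/k_c'=A(a,c)/A(a',c)\in[1/B,B]$.
An event of $\mu'$-probability $y\in(0,1)$ thus has $\mu$-probability at most $B^2y/(B^2y+1-y)$.
By Cauchy--Schwarz, this exceeds $y$ by
\[
 \frac{B^2-1}{B^2/(1-y)+1/y}\le\frac{B^2-1}{(B+1)^2}=\frac{B-1}{B+1}\le\frac{1-\delta}{d}.
\]
As $\mu$ and $\mu'$ have the same support, $dI(s)\le1-\delta$.

\smallskip
\emph{Hardcore.}
The spins $0$ and $\star$ interact identically, so $I(s)=0$ unless one of $a,a'$ is $1$.
If, say, $a'=1$, then $\mu'$ is $\mu$ conditioned on $\sigma_v\ne1$, and
\begin{equation}\label{eq:hc-influence}
 I(s)=\mu(1)=1-Z_U^{\tau'}(t_0)/Z_U^\tau(t_0).
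\end{equation}
Take a chain below $s$ from $\tau^c$ to $\tau^{c'}$, and put $y=I(s)$ and $y_\ell=I(s_\ell)$.
We claim that
\begin{equation}\label{eq:hc-recursion}
 \frac y{1-y}\le\lambda\prod_\ell(1-y_\ell).
\end{equation}
We may assume $y>0$ and $a'=1$.
Since $k_0=k_\star=1$ and $\pi_{t_0}(1)\le\lambda/(1+\lambda)$, the left side is at most $\lambda k_1\le\lambda Z_{U-v}^{\tau^1}(t_0)/Z_{U-v}^{\tau^\star}(t_0)$.
If $1\in\{c,c'\}$, applying~\eqref{eq:hc-influence} along the chain shows that the last ratio equals $\prod_\ell(1-y_\ell)$.
Otherwise every $y_\ell$ is zero, and the ratio is at most one.
This proves~\eqref{eq:hc-recursion}.

Let $x=\frac1d\sum_\ell y_\ell$ and $R=\lambda(1-x)^d\le4$.
By~\eqref{eq:hc-recursion} and the AM--GM inequality, $y\le R/(1+R)$.
If $d^2x>1$, AM--GM applied to $d^2x-1$ and $d$ copies of $d(1-x)$ gives
\[
 (d^2x-1)(1-x)^d\le\frac{(d-1)^{d+1}}{d^d}=\frac1{\lambda_c(\Delta)},
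\]
and for $d^2x\le1$ this is trivial.
Hence $(d^2x-1)R\le1-\delta$.
By Cauchy--Schwarz,
\[
 y\Bigl(\sum_\ell\sqrt{y_\ell}\Bigr)^2\le\frac{d^2xR}{1+R}\le1-\frac\delta{1+R}\le\Bigl(1-\frac\delta{10}\Bigr)^2 .
\]
We now show by induction on $|U|$ that $N(s)\le1+(30/\delta)\sqrt{dy}$.
Using $dy\le d\lambda\le8$, we get for every chain
\[
 y\sum_\ell N(s_\ell)\le dy+\frac{30}\delta\sqrt{dy}\,\sqrt y\sum_\ell\sqrt{y_\ell}
 \le dy+\Bigl(\frac{30}\delta-3\Bigr)\sqrt{dy}\le\frac{30}\delta\sqrt{dy}.
\]
This completes the induction, and so $N(s)\le1+90/\delta\le C$.
\end{proof}

The remaining argument uses only~\eqref{eq:weak}, \eqref{eq:room} and the bound $N\le C$.

\begin{proof}[Proof of Lemma~\ref{lem:zero-free}]
Put $r=1/(8C)$ and $\kappa=1/(768\,C^5)$, so that $\rho=\kappa^2$ and $\kappa\le r/2$.
We prove two statements on the disk $|t-t_0|<\rho$ by induction on $|U|$.
\begin{enumerate}
\item[(i)] $Z_U^\tau(t)\ne0$ for every $\tau$.
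Hence $\Lambda_U^\tau(t)=\log\bigl(Z_U^\tau(t)/Z_U^\tau(t_0)\bigr)$ has a holomorphic branch vanishing at $t_0$.
\item[(ii)] Every switch $s=(U,\tau,\tau')$ satisfies $|\Lambda_U^\tau(t)-\Lambda_U^{\tau'}(t)|\le\kappa N(s)/(C\Delta)$.
\end{enumerate}
Both are trivial for $U=\varnothing$.
Since $t_0\in[0,1]$ is arbitrary, (i) for $U=V$ proves the lemma.

\smallskip
\emph{Nonvanishing.}
Take any $v\in U$ and put $u_c(t)=\Lambda_{U-v}^{\tau^c}(t)-\Lambda_{U-v}^{\tau^\star}(t)$.
At most $\Delta$ switches lead from $\tau^\star$ to $\tau^c$, so $|u_c(t)|\le\kappa$ by (ii) for $U-v$ and Lemma~\ref{lem:influence}.
Equation~\eqref{eq:recursion} becomes
\begin{equation}\label{eq:factor}
 Z_U^\tau(t)=Z_{U-v}^{\tau^\star}(t)\,S(t,u(t)),\qquad
 S(t,u)=\sum_{c\in\Sigma}\pi_t(c)\,k_c\,e^{u_c}.
\end{equation}
Let $\mathcal P$ be the polydisk $\{(t,u):|t-t_0|\le r,\ \|u\|_\infty\le r\}$.
Since $\sum_c|\pi_t(c)-\pi_{t_0}(c)|=2|t-t_0|$, on $\mathcal P$ we have
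\[
 |S(t,u)-S_0|\le2re^r+(e^r-1)\le4r=\frac1{2C}.
\]
Thus $\Re S\ge1/(2C)$ on $\mathcal P$, which proves (i).

\smallskip
\emph{The effect of a switch.}
Let $s=(U,\tau,\tau')$ be a switch, with its vertex $v$.
The two boundary conditions give the same $u(t)$ and the same first factor in~\eqref{eq:factor}.
Let $S'$ be the sum formed from $\tau'$, and put $F=\Log S-\Log S'$ on $\mathcal P$, using principal logarithms.
Then
\[
 \Lambda_U^\tau(t)-\Lambda_U^{\tau'}(t)=F(t,u(t))-F(t_0,0),
\]
because both sides are holomorphic, vanish at $t_0$, and have the same exponential.
We have $k_\star=k'_\star$, and $|k_c-k_c'|\le(1-A(a,c))+(1-A(a',c))$ for $c\in Q$.
So~\eqref{eq:weak} gives $|S-S'|\le(1+r)e^r\cdot2C/\Delta\le3C/\Delta$ on $\mathcal P$.
Both sums have real part at least $1/(2C)$, and therefore $|F|\le6C^2/\Delta$ on $\mathcal P$.

Fix $t$ with $|t-t_0|<\kappa^2$, write $u=u(t)$, and consider
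\[
 g(\zeta)=F\bigl(t_0+\zeta^2(t-t_0),\,\zeta u\bigr).
\]
For $|\zeta|\le r/\kappa$ the argument lies in $\mathcal P$.
Cauchy's estimate gives
\[
 |g(1)-g(0)-g'(0)|\le\frac{6C^2}\Delta\sum_{j\ge2}\Bigl(\frac\kappa r\Bigr)^j\le\frac{768\,C^4\kappa^2}\Delta=\frac\kappa{C\Delta}.
\]
The linear term is $g'(0)=\sum_c(\mu(c)-\mu'(c))u_c$.
Couple $\mu$ and $\mu'$ optimally, and then apply (ii) for $U-v$ along the chains below $s$.
This yields
\[
 |g'(0)|\le I(s)\max_{c,c'}|u_c-u_{c'}|
 \le\frac\kappa{C\Delta}\,I(s)\max_{\text{chains}}\sum_\ell N(s_\ell)
 =\frac{\kappa\,(N(s)-1)}{C\Delta}.
\]
Adding the two bounds gives $|g(1)-g(0)|\le\kappa N(s)/(C\Delta)$, which is (ii).
\end{proof}

\end{document}
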